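# A Converse To The Theorems Of Mukai And Voisin On The Wahl Map

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $C$ be a smooth complex projective curve of genus $g$, with canonical bundle $K$. Its Wahl map is
$$\gamma_K:\wedge^2H^0(K)\longrightarrow H^0(3K),\qquad \sigma\wedge\tau\mapsto \sigma\, d\tau-\tau\, d\sigma .$$
This map is not onto for a hyperplane section of a K3 surface ([W1], [BM]), and it is onto for a general curve of genus at least 12 ([CHM]).

Following an observation of Mukai, Voisin explained the difference by Brill–Noether theory ([V]). Suppose that $C$ is Petri general and that $\gamma_K$ is not onto. Then for every pencil $A$ of minimal degree the multiplication
$$\mu_A:S^2H^0(K-A)\longrightarrow H^0(2K-2A)$$
fails to be onto. Paoletti carried this method over to the Gaussian maps of other line bundles ([P]).

Let $g=2s+1$, so that the minimal pencils form the curve $\Gamma=W^1_{s+2}(C)$. A nonzero functional on the cokernel of $\mu_A$ defines an extension
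$$0\longrightarrow A\longrightarrow E_A\longrightarrow K-A\longrightarrow 0$$
which belongs to Mukai's locus
$$BN=\{E \text{ semistable of rank } 2\ \mid\ \det E=K,\ h^0(E)\ge s+2\}.$$
For $s\ge7$ this locus has negative expected dimension. Mukai predicted that it is nevertheless a K3 surface when $C$ is a general K3 section, and proved this in genus 11 ([M1], [M2]). After the work of Arbarello, Bruno and Sernesi ([ABS1]), Feyzbakhsh proved it whenever $C$ generates the Picard group of a K3 surface ([F]). A degenerate case is treated in [AB].

All these results start from a surface containing $C$, or from a first order neighbourhood of $C$ in one. The purpose of this article is to go the other way, and to deduce the existence of the surface from the Brill–Noether theory of $C$. Farkas and Popa gave such a characterization in genus 10, where K3 sections form a divisor in moduli ([FP]). I know of none in genus greater than 11, where their codimension $2g-22$ grows with $g$.

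I shall use one nondegeneracy condition.

> $(*)$ For $j=1,2$, no vector bundle of rank $j$, of degree at most $j(s+2)$ and with at least $2j$ sections embeds as a subsheaf in infinitely many members of $BN$.

For $j=1$ this says that each $\mu_A$ has corank at most one.

**Theorem A.** *Let $C$ be a Petri general curve of genus $g=2s+1\ge 23$ satisfying $(*)$. The following are equivalent.*

1. *The Wahl map $\gamma_K$ is not onto.*
2. *No $\mu_A$, $A\in\Gamma$, is onto, and $A\mapsto E_A$ is generically injective.*
3. *$\dim BN\ge2$.*
4. *$C$ lies on a polarized K3 surface, or on a limit of such, as a hyperplane section.*

*When these hold, $BN$ is the union of a finite set and an irreducible surface with isolated singularities. The normalization $X$ of this surface has $\omega_X\simeq\mathcal O_X$ and $H^1(\mathcal O_X)=0$, and has degree $2g-2$ with respect to the theta bundle.*

The equivalence of (1) and (4) is the main theorem of [ABS2]. That (1) implies (3) follows by known methods. The new implications are $(2)\Leftrightarrow(3)\Rightarrow(1)$.

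Condition $(*)$ is open, and it holds on every Petri general curve which generates the Picard group of a K3 surface. This gives a statement with no auxiliary hypothesis.

**Theorem B.** *Let $C_0$ be a Petri general curve of genus $2s+1\ge23$ which generates the Picard group of a K3 surface. For every curve $C$ in a Zariski neighbourhood of $C_0$ in $\mathcal M_g$, the following are equivalent:*

1. *$C$ lies in the closure of the locus of K3 sections;*
2. *no $\mu_A$, $A\in W^1_{s+2}(C)$, is onto;*
3. *$\dim BN\ge 2$.*

*In particular, among Petri general curves, the closure of the K3 locus is an irreducible component both of the locus (2) and of the locus (3).*

I have not been able to remove $(*)$, or the injectivity clause, from Theorem A. The method says nothing in even genus.

Here is the plan. In §1 we introduce a complex which detects maps into the members of $BN$. In §2 we show that the curve traced by the $E_A$ has too many double points to be a component of $BN$. In §3 we express the Chern numbers of $X$ in terms of the degree of its canonical class. In §4 we show that this degree is zero, by means of a duality on rank two bundles with four sections. In §5 we construct an element of the cokernel of $\gamma_K$, and §6 contains the remaining implications.

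## §1. A Basic Complex

Throughout, $C$ is Petri general of genus $g=2s+1$, with $s\ge11$. In particular $h^0h^1\le g$ for every line bundle. We put
$$n=s+2,\qquad r=s-2,\qquad m=\frac1n\binom{2s+1}{s}.$$
Projections along $C$ are denoted by $\pi$. A subscript $p$ denotes restriction to a point $p\in C$. If $F$ is generated by a space of sections, $M_F$ is the kernel of the evaluation map.

The curve $\Gamma$ is smooth and connected, and it generates the Jacobian ([ACGH], [FL]). For $A\in\Gamma$, both $A$ and $K-A$ are spanned, and $H^0(K-2A)=0$. Let $\mathcal A$ be a Poincaré bundle on $C\times\Gamma$ with $\deg\mathcal A_p=0$. Put $U=\pi_*\mathcal A$ and $W=\pi_*(K\otimes\mathcal A^{-1})$. Then
$$\deg R\pi_*\mathcal A=-nm,\quad \deg U=-2m,\quad \deg W=-sm,\quad \deg K_\Gamma=4sm.\tag{1.1}$$
Indeed, the classes of $W^1_n$ and $C^1_n$ ([ACGH, Ch. VII]) give $-\binom gs$ and $\binom g{s-1}-\binom gs$ for the first two numbers. The others follow from $R^1\pi_*\mathcal A=W^*$ and from the Petri sequence $0\to U\otimes W\to H^0(K)\otimes\mathcal O\to K_\Gamma\to0$.

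**Lemma 1.1.** *Let $E\in BN$.*

1. *A line subbundle of $E$ has degree at most $n$. If it has degree $n$, or two sections, it belongs to $\Gamma$. In particular $E$ is stable.*
2. *$E$ is spanned and $h^0(E)=n$. If $E$ contains no member of $\Gamma$, then $\wedge^2H^0(E)\to H^0(K)$ is onto.*
3. *For $A\in\Gamma$ we have $\dim\operatorname{Hom}(A,E)\le1$, and a nonzero map is the inclusion of a subbundle.*
4. *$\operatorname{Hom}(E,M_E^*)=0$.*

*Conversely, a nonsplit extension of $K-A$ by $A$ with $n$ sections lies in $BN$.*

*Proof.* A line subbundle $L$ satisfies $h^0(L)+h^1(L)\ge n$. Since $\deg L\le g-1$ and $3(s-1)>g$, we have $h^0(L)\le2$. If $h^0(L)=2$ then $L\in\Gamma$, and otherwise $\deg L\le s$. This proves (1), and (3) follows from (1) and $H^0(K-2A)=0$.

For the converse, apply the same count to $K-L$. A destabilizing $L$ would have degree at least $3s-2=\deg(K-A)$, so it would split the extension.

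Statement (2) is clear if $E$ contains some $A$. Otherwise the kernel of $\wedge^2H^0(E)\to H^0(K)$ contains no decomposable tensor. As in [PR], the map then has rank at least $2h^0(E)-3\ge g$, which gives (2).

The saturated image of a nonzero map $E\to M_E^*$ would have degree at least $3s-2$, by (1). The quotient would be a spanned bundle with no trivial quotient, of rank at least $s-2$ and degree at most $n$. Its determinant would have at least $s-1$ sections, which is impossible. ∎

Thus $BN$ lies in the smooth locus of the moduli space $SU$ of bundles with determinant $K$. The theta bundle $\Theta=(\det R\Gamma(E))^{-1}$ is ample and $K_{SU}=-4\Theta$ ([DN]). Moreover $|\Theta|$ embeds the stable locus ([BV]).

A universal bundle $\mathcal E$ with determinant $K$ exists only on a $\mu_2$-gerbe, on which we work without further comment. Chern classes are rational. The sheaves whose cohomology we take are even in $\mathcal E$, so they descend.

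Near a point of $BN$, the complex $R\pi_*\mathcal E$ is represented by an $n\times n$ matrix. We give $BN$ the ideal $J$ generated by its entries. On $BN$ the sheaf $V=\pi_*\mathcal E$ is then locally free of rank $n$, and
$$R^1\pi_*\mathcal E=V^*,\qquad c_1(V)=-\Theta/2,\qquad V\otimes V\twoheadrightarrow J/J^2 .$$

Given a bundle $F$ on $C$ and a subspace $H\subset H^0(F)$, define on $BN$
$$\mathcal K(F)=\operatorname{Cone}\big(H\otimes V\to R\pi_*(F\otimes\mathcal E)\big)[-1].$$
Locally this is a complex of free modules in degrees $0,1,2$. If $H$ generates $F$, its fibre at $E$ has
$$H^0=\operatorname{Hom}(M_F^*,E),\qquad H^2=\operatorname{Hom}(F,E)^*,\qquad \chi=n\dim H-2\deg F.\tag{1.2}$$

The definition applies equally to a family $(\mathcal F,H)$ over a smooth projective variety $Y$. In $H^*(Y,\mathbf Q)$ put
$$\varrho=\operatorname{ch}\mathcal F_p,\quad \varepsilon=\operatorname{ch}R\pi_*\mathcal F,\quad h=\operatorname{ch}H,$$
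$$d=\varepsilon+2s\varrho,\quad x=nh-2d,\quad y=\varrho-h/2 .$$
Let $X$ be a projective variety of dimension at most two mapping to $BN$, and put $a=c_2(\mathcal E_p)$ and $b=\operatorname{ch}_2V$. Grothendieck–Riemann–Roch gives
$$\operatorname{ch}\mathcal K(\mathcal F)=h(n-\Theta/2+b)-d(2-a)+\varrho\,\Theta=x+y\,\Theta+(bh+ad)\tag{1.3}$$
on $Y\times X$, up to terms in $H^{odd}(Y)\otimes H^3(X)$. These terms contribute to none of the integrals below. For the family $(\mathcal A,U)$ we have $x=0$ and $y=m[pt]$.

From now until the end of §5 we assume $(*)$.

**Proposition 1.2.** *If some $\mu_A$ is onto, then $\dim BN\le1$. Otherwise $A\mapsto E_A$ is an unramified morphism $\iota:\Gamma\to BN$, and its image $\bar\Gamma$ meets every complete curve in $BN$. In this case there is an exact sequence*
$$0\to\mathcal A\otimes\mathcal L^{-1}\to\iota^*\mathcal E\to K\otimes\mathcal A^{-1}\otimes\mathcal L\to0\tag{1.4}$$
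*with $\mathcal L$ a line bundle on $\Gamma$. Put $q=-2\deg\mathcal L$ and $\delta=\deg\iota^*\Theta$. Then*
$$\delta=2nm+rq,\tag{1.5}$$
*and $\iota^*\Omega_{BN}$ is a quotient of a rank two bundle of degree $q-2m$.*

*Proof.* Put $\mathcal K=\mathcal K(\mathcal A)$. Since $M_A^*=A$, the fibre of $\mathcal K$ at $(A,E)$ is exact unless $A\subset E$. In that case its cohomology has dimensions $1,2,1$. Hence $\mathcal H^2(\mathcal K)$ is a line bundle $\mathcal L$ on a subscheme $I\subset\Gamma\times BN$.

By relative duality, $I$ parametrizes the families (1.4) of nonsplit extensions for which $R^1\pi_*\mathcal E$ is locally free of rank $n$. This condition says that the coboundary $W\to W^*$ vanishes, that is, that the extension class kills the image of $\mu_A$. So $I=\mathbf P(\operatorname{coker}\mu)$. By $(*)$ this is a closed subscheme of $\Gamma$. It is therefore finite, or else the graph of a morphism $\iota$. The kernel of $d\iota$ lies in $\operatorname{Hom}(A,K-A)=0$.

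For a complete curve $T$ in $BN$, (1.3) gives $\int_{\Gamma\times T}\operatorname{ch}_2\mathcal K=m\,\Theta\cdot T\neq0$. So $T$ meets the image of $I$. If $I$ is finite, this forces $\dim BN\le1$.

The bundle $\iota^*V$ is an extension of $W\otimes\mathcal L$ by $U\otimes\mathcal L^{-1}$, which gives (1.5).

Finally, the restriction of $\mathcal K$ to $I$ has locally free cohomology sheaves $\det U\otimes\mathcal L^{-1}$, $\mathcal H$ and $\mathcal L$. Since $c_1(\mathcal K)=0$, the rank two bundle $\mathcal H$ has degree $-2m$. The last differential of $\mathcal K$ maps $\mathcal H\otimes\mathcal L^{-1}$ onto the conormal sheaf of the graph, which is $\iota^*\Omega_{BN}$. ∎

## §2. Existence Of The Surface

We now prove that (2) implies (3) in Theorem A.

**Theorem 2.1.** *If no $\mu_A$ is onto and $\iota$ is generically injective, then $\dim BN\ge2$.*

We first count the double points of $\bar\Gamma$.

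**Lemma 2.2.** *Under these hypotheses, $2p_a(\bar\Gamma)-2=m\delta+q-2m$.*

*Proof.* By Proposition 1.2, the curve $\bar\Gamma$ has planar singularities with smooth branches. The scheme $\Gamma\times_{BN}\Gamma$ is the disjoint union of the diagonal $\Delta$ and a finite scheme $\Xi$. Hence
$$2p_a(\bar\Gamma)-2=4sm+\operatorname{length}\Xi .$$

Pull $\mathcal K(\mathcal A)$ back to $\Gamma\times\Gamma$ by $1\times\iota$. It has $c_1=0$ and $\operatorname{ch}_2=m\delta$. Near $\Xi$ it is a resolution of $\mathcal O_\Xi$.

Near $\Delta$ it has the form $\mathcal O\to\mathcal O^2\to\mathcal O$. In suitable bases the second map is $(z,0)$, where $z$ is an equation of $\Delta$. The first map is then $(0,f)$, where $f$ vanishes only on $\Delta$. It vanishes simply, because $c_1=0$. So along $\Delta$ we have $\mathcal H^2=\mathcal L$ and $\mathcal H^1=\det U\otimes\mathcal L^{-1}\otimes K_\Gamma^{-1}$. Therefore
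$$m\delta=\operatorname{length}\Xi-q+2m+4sm .\qquad∎$$

*Proof of Theorem 2.1.* Suppose that $\dim BN=1$. Let $D$ be the primary component of $BN$ along $\bar\Gamma$. Locally $D$ is the divisor $k\bar\Gamma$ on a smooth surface, for some $k\ge1$. We claim that
$$\deg\iota^*\omega_D=km\delta+q-2m.\tag{2.1}$$
For $k=1$ this is the lemma. For $k\ge2$, the conormal sheaf $N^{-1}$ of $\bar\Gamma$ in $D$ is invertible, and $\Omega_D|_{\bar\Gamma}$ is locally free of rank two. By Proposition 1.2 the latter has degree $q-2m$. We have
$$\omega_{\bar\Gamma}=\det(\Omega_D|_{\bar\Gamma})\otimes N,\qquad\omega_D|_{\bar\Gamma}=\omega_{\bar\Gamma}\otimes N^{k-1}.$$
The lemma now gives $\deg N=m\delta$, and (2.1) follows.

By (2.1), the conormal bundle of $D$ in $SU$ has degree at most $-m\delta-q+2m$ on $\Gamma$. It is generically generated by $V\otimes V$, which has degree $-n\delta$.

Evaluation at points of $C$ embeds $U$ and $W$ in sums of line bundles of degree zero. Hence every subsheaf of $\iota^*(V\otimes V)$ has degree at most $n^2|q|$. We obtain
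$$m\delta\le n\delta+(n^2+1)|q|+2m.\tag{2.2}$$

By (1.5) we have $-3m\le q\le\delta$. Since $\bar\Gamma$ is an integral projective curve of degree $\delta$,
$$\delta^2\ge2p_a(\bar\Gamma)-2\ge\max\{4sm,\ m(\delta-5)\}.$$
So $\delta\ge10$, hence $\delta\ge m/2$ and $|q|\le6\delta$. Now (2.2) gives $m\le6n^2+n+10$. This is false for $s\ge11$: already $s=11$ gives $m=104006$. ∎

## §3. Chern Numbers Of The Surface

In this section and the next two, assume that $\dim BN\ge2$. By Proposition 1.2, the map $\iota$ is defined, and $\bar\Gamma$ meets every curve in $BN$. So $\bar\Gamma$ is contained in every surface in $BN$. The tangent spaces along $\bar\Gamma$ have dimension at most two, so $BN$ is a smooth surface near $\bar\Gamma$.

It follows that $BN$ is the union of a finite set and one irreducible surface with finitely many singular points. Let $X$ be the normalization of this surface, and put
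$$t=\Theta^2,\qquad\kappa=K_X\cdot\Theta,\qquad\chi=\chi(\mathcal O_X).$$
These are integers. We regard $a$ and $b$ as rational numbers.

**Proposition 3.1.** *We have $\iota_*[\Gamma]\equiv m\Theta$, and*
$$2b+na=1,\qquad q=m(2+\kappa),\qquad t=4s+r\kappa,\qquad a=2+\frac{g\kappa}{4n}.$$
*Moreover $\kappa\ge0$, and $\iota$ is generically injective.*

*Proof.* On $\Gamma\times X$ the complex $\mathcal K(\mathcal A)$ is exact outside the graph of $\iota$, which has codimension two. So it is a resolution of $\mathcal L$, and its $\operatorname{ch}_2$ is the class of the graph. By (1.3) we get $2b+na=1$ and $\iota_*[\Gamma]\equiv m\Theta$. Hence $\delta=mt$, and Proposition 1.2 gives $m\kappa=q-2m$. The formula for $t$ now follows from (1.5).

Let $G\to X$ be the bundle of 2-planes $\mathcal U\subset V$. It has dimension $g+1$. The map $\wedge^2\mathcal U\to H^0(K)$ vanishes exactly where $\mathcal U$ generates a line subbundle of $\mathcal E$. So its zero scheme is $I\simeq\Gamma$, and there $\mathcal U=U\otimes\mathcal L^{-1}$. Thus
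$$\int_Gc_1(\mathcal U^*)^{g+1}=2m-q=-m\kappa .$$

We compute the same integral by Schubert calculus. Expand $c_1(\mathcal U^*)^{g+1}$ in Schur classes. Only the shapes $(s+1,s+1)$ and $(s+2,s)$ survive the push-forward to $X$. Their coefficients count standard tableaux, and equal $2m$ and $6m(s+1)/(s+3)$. They push forward to $s_{11}(V^*)=t/8-b$ and $s_2(V^*)=t/8+b$. Therefore
$$(2s+3)t/2+4sb=-(s+3)\kappa .$$
This gives $b=-(2s+3)/2-g\kappa/8$, and with it the formula for $a$.

The number $4a=c_2(\mathcal End\,\mathcal E_p)$ is an integer and $g=2n-3$, so $n$ divides $3\kappa$. Since $t>0$, we have $\kappa\ge-4$. As $n\ge13$, it follows that $\kappa\ge0$, and hence $q>0$.

Suppose finally that $E_A\simeq E_B$ along a complete curve of pairs $A\ne B$. At a general $p\in C$, the composition $A\to E_A\to K-B$ is nonzero. By (1.4), it maps a line bundle of positive degree on that curve to one of negative degree. This is absurd. ∎

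In particular, (3) implies (2) in Theorem A.

## §4. Bundles With Four Sections

The goal of this section is the following.

**Theorem 4.1.** *We have $\kappa=0$ and $\chi=a=2$. Consequently $\omega_X\simeq\mathcal O_X$, $H^1(\mathcal O_X)=0$, $t=2g-2$ and $q=2m$.*

The second sentence follows from the first: $\chi=2$ makes $K_X$ effective, and $K_X$ has degree zero.

Call *test bundle* a semistable bundle $F$ on $C$ of rank two and degree $2n$ with $h^0(F)\ge4$. A strictly semistable test bundle is an extension of two members of $\Gamma$. If $F$ is stable, every nonzero map from $F$ to a member of $BN$ is injective, by Lemma 1.1.

**Lemma 4.2.** *Let $F$ have rank two, degree at most $2n$ and $h^0(F)\ge4$. Suppose that its line subbundles have degree at most $n$. Then $F$ is a spanned test bundle with $h^0(F)=4$, and $\operatorname{Hom}(F,E)\neq0$ for only finitely many $E\in BN$. On $X$ we have $\mathcal K(F)=\mathcal N_F[-2]$, where $\mathcal N_F$ is a sheaf of length two.*

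*Proof.* Let $H\subset H^0(F)$ have dimension four, and let $F_0\subset F$ be the subsheaf it generates. Line subbundles of $F$ have at most two sections. Hence $F_0$ has rank two and $H^0(F_0^*)=0$.

Let $F_1$ be either $F_0$ or $M_{F_0}^*$. It has rank two and degree at most $2n$, it is generated by four independent sections, and it has no trivial quotient. By $(*)$ it embeds in only finitely many $E$.

A nonzero map $F_1\to E$ which is not injective has as image some $A\in\Gamma$. Its kernel has two sections and degree at most $n$, so it lies in $\Gamma$ too. Thus $A$ is one of the two Jordan–Hölder factors of $F_1$, and $E=E_A$.

By (1.2), the fibres of $\mathcal K(F_0)$ have $H^0=H^2=0$ outside a finite set. So $4n-2\deg F_0\le0$, and therefore $F_0=F$ has degree $2n$. Since every such $H$ generates $F$, we have $h^0(F)=4$.

The complex $\mathcal K(F)$ is now exact outside a finite subset of the Cohen–Macaulay surface $X$. So it has cohomology only in degree two. By (1.3) this cohomology has length $4b+2na=2$. ∎

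We need a two-dimensional family of stable test bundles. The link between such bundles and quadrics of rank five is taken from [GMN] and [FO].

**Lemma 4.3.** *There is a family $\mathcal F$ of test bundles over an irreducible smooth projective surface $Y$ with the following properties.*

1. *Its general member is stable, and its moduli map is generically finite.*
2. *Along some irreducible curve in $Y$, its members are extensions of two pencils $A\neq B$, both of which vary.*

*Proof.* Let $Z\subset\Gamma\times\Gamma$ be the locus where $H^1(A+B)\ne0$. It is disjoint from the diagonal.

For fixed $A$, consider the complex $H^0(A)\otimes U\to R\pi_*(A\otimes\mathcal A)$ on $\Gamma$, starting in degree zero. It has rank zero and degree $nm-4m>0$. Its $\mathcal H^0$ vanishes, by the base point free pencil trick. So its $\mathcal H^2$ is nonzero, and $Z$ meets $\{A\}\times\Gamma$. Thus $Z$ contains a curve. Any curve in $Z$ misses the diagonal, so it dominates both factors.

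Let $Q\subset\mathbf P^4$ be a smooth quadric. Every component of the scheme of maps $f:C\to Q$ of degree $2n$ has dimension at least $\chi(f^*T_Q)=12$. Call $f$ *split* if it maps into a smooth hyperplane section $\mathbf P^1\times\mathbf P^1$ by two pencils $A\ne B$ of degree $n$. Such a map spans the hyperplane, so any degenerate map near it is split too.

The split maps form a smooth locally closed subvariety of dimension 12. For these maps $h^1(f^*T_Q)=h^1(A+B)$.

Take a split $f$ with $(A,B)\in Z$. If all maps near $f$ were split, the scheme of maps would be a generically reduced local complete intersection at $f$. It would then be reduced, hence smooth of dimension 12, contrary to $h^1(f^*T_Q)>0$. So there is a component $\Sigma$ whose general member is nondegenerate and which contains split maps for a whole curve of pairs in $Z$.

Regard $Q$ as the Lagrangian Grassmannian of $\mathbf C^4$, and let $F$ be the pull-back by $f$ of the universal quotient. For split $f$ we have $F=A\oplus B$. So for general $f\in\Sigma$, $F$ is a test bundle with $H^0(F)=\mathbf C^4$.

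Since $f$ is nondegenerate, the kernel of $\wedge^2H^0(F)\to H^0(\det F)$ is spanned by the symplectic form. Hence $F$ contains no pencil, and so it is stable. For the same reason $F$ determines $f$ up to the ten-dimensional group $\operatorname{Aut}Q$.

We obtain an irreducible complete surface in the moduli space of rank two bundles. Its general point is a stable test bundle, and it contains a curve of points $A\oplus B$ with $(A,B)\in Z$.

By Lemma 4.2, each of these stable bundles embeds in some $E\in X$, with cokernel of length $2r$. So our surface is dominated by a complete surface in the relative Quot scheme of $\mathcal E$. All the kernels parametrized by the latter are test bundles, by Lemma 1.1. Take for $Y$ a smooth generically finite cover of it which carries an untwisted family. ∎

Let $\mathcal F$ be any family of test bundles over a smooth projective base $Y$. By Lemma 4.2, $\mathcal K(\mathcal F)=\mathcal N[-2]$, where $\mathcal N=R^1\pi_*(\mathcal F\otimes\mathcal E)$ is finite and flat of degree two over $Y$. Relative duality gives
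$$\operatorname{Hom}(\mathcal N,\mathcal N')=\operatorname{Hom}(\mathcal F,\mathcal E\otimes\mathcal N')\tag{4.1}$$
for every sheaf $\mathcal N'$ on $Y\times X$.

Let $\mathcal G$ be the direct image of $\mathcal E\otimes\mathcal N$ on $C\times Y$. It is a bundle of rank four, and each of its members is an extension of two bundles from $X$, with $2n$ sections. By (4.1) there is a canonical map $\mathcal F\to\mathcal G$.

For any family with constant $h^0$ put
$$e=\operatorname{ch}\pi_*+\operatorname{ch}R^1\pi_*-n\varrho=2h-\varepsilon-n\varrho .$$
The classes $\varrho,\varepsilon,h$ of $\mathcal G$ are obtained by multiplying (1.3) by $2-a$, $-\Theta$ and $n-\Theta/2+b$ respectively, and integrating against the Todd class $1-K_X/2+\chi[pt]$ ([Fu, Ch. 18]). Using $bh+ad=(h-ax)/2$, one finds
$$\begin{aligned}\varrho(\mathcal G)&=2\varrho-(2+\kappa)y+2(\chi-a)x, &\qquad \varepsilon(\mathcal G)&=-ty+\kappa x/2,\\ e(\mathcal G)&=x, & e(\mathcal F)&=x/2+ry.\end{aligned}\tag{4.2}$$

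A subscript $i$ will denote the component in $H^{2i}(Y)$. Since $\mathcal N$ is supported in codimension two, $x_1=0$. The classes
$$\lambda=y_1,\qquad c=x_2$$
are determined by the support cycle of $\mathcal N$, by (1.3). From $x_1=0$ we get
$$n\lambda=-\varepsilon_1-r\varrho_1.\tag{4.3}$$
The right hand side is the pull-back of the ample theta class of the moduli space of rank two bundles.

Now let $\mathcal F$ be the family of Lemma 4.3, so that $\lambda$ is nef and big. On the curve in Lemma 4.3(2) the support cycle is $E_A+E_B$. These two points are distinct in general, by Proposition 3.1. After replacing $Y$ by a smooth generically finite cover, the support of $\mathcal N$ is therefore the union of the graphs of two distinct morphisms $\xi,\xi':Y\to X$. The image of each contains $\bar\Gamma$, and $c=\deg\xi+\deg\xi'$.

**Lemma 4.4.** *We have $c>0$.*

*Proof.* Let $L$ and $L'$ be the double duals of the restrictions of $\mathcal N$ to the two graphs. For general $p$, the map
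$$\mathcal G_p\longrightarrow(\xi^*\mathcal E_p\otimes L)\oplus(\xi'^*\mathcal E_p\otimes L')$$
degenerates along an effective divisor $R$ contained in $\{\xi=\xi'\}$. By (4.2),
$$R\equiv(2L-\varrho_1)+(2L'-\varrho_1)+(2+\kappa)\lambda .$$
The general $F$ is stable, so $\mathcal F_p$ injects into each of the two summands. Hence the first two terms are effective, and $R$ is big.

If $c=0$, then $\xi$ and $\xi'$ have image $\bar\Gamma$, and they lift to $\Gamma$. Their difference is a nonconstant morphism $Y\to\operatorname{Pic}^0(\Gamma)$. It sends $R$ to a finite set, which is impossible for a big divisor. ∎

For a bundle $\mathcal R$ on $C\times Y$ write $\mathbf D\mathcal R=\mathcal R^*\otimes K$.

**Lemma 4.5.** *The map $\mathcal F\to\mathcal G$ is the inclusion of a subbundle. The bundle $\mathcal F^\dagger=\mathbf D(\mathcal G/\mathcal F)$ is a family of test bundles with the same support cycle as $\mathcal F$.*

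*Proof.* Consider a member $F\to G$. If $F$ is stable, this map is injective, because its composition with a quotient $G\to E$ is nonzero.

If $F$ is an extension of $B$ by $A$, then $0\to\mathcal N_A\to\mathcal N_F\to\mathcal N_B\to0$ is exact, by comparison of lengths. So $G$ is an extension of $E_B$ by $E_A$. The map $F\to G$ is again injective, and $G/F$ is an extension of $K-B$ by $K-A$.

Thus $\mathcal G/\mathcal F$ is flat over $Y$, and its general member is a semistable bundle. Since $h^1(G/F)\ge2n-2s=4$, the general $F^\dagger=\mathbf D(G/F)$ is a test bundle. It is a subbundle of $\mathbf DG=E\oplus E'$ of degree $2n<4s$, so it maps nontrivially to both summands. Hence its support cycle is that of $F$.

It remains to show that every member of $\mathcal G/\mathcal F$ is a semistable bundle. Restrict to a general smooth complete curve $T$ through a given point of $Y$. For a family $\mathcal R$ over $T$ with the rank and degree of $G/F$, put
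$$\ell(\mathcal R)=r\varrho_1(\mathcal R)-\varepsilon_1(\mathcal R).$$
By (4.2), (4.3) and Proposition 3.1,
$$\ell(\mathcal G/\mathcal F)=\big(t-r(2+\kappa)-n\big)\,\lambda\cdot T=n\,\lambda\cdot T .$$

Pass to the double dual on $C\times T$, and then make elementary transformations along destabilizing quotients of the fibres. By Langton's theorem ([L]), after finitely many steps we reach a family $\mathcal R$ of semistable bundles. Every nontrivial step strictly lowers $\ell$. Indeed, the double dual lowers it by the colength, and a transformation along a quotient line bundle $P$ lowers it by $r-\chi(P)>0$.

Now $\mathbf D\mathcal R$ is a family of test bundles. Its support cycle agrees with that of $\mathcal F$ over an open subset of $T$, hence everywhere by flatness. Applying (4.3) to $\mathbf D\mathcal R$ gives $\ell(\mathcal R)=n\,\lambda\cdot T$. So no nontrivial step was made. ∎

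We mark with a dagger the objects attached to $\mathcal F^\dagger$. Lemma 4.5 gives $\lambda^\dagger=\lambda$ and $c^\dagger=c$.

**Lemma 4.6.** *We have $\mathcal G^\dagger\simeq\mathbf D\mathcal G$.*

*Proof.* Let $\mathcal N^\vee$ be the $\mathcal O_Y$-linear dual of $\mathcal N$, regarded as a sheaf on $Y\times X$. Then $\mathbf D\mathcal G$ is the direct image of $\mathcal E\otimes\mathcal N^\vee$. By (4.1), the inclusion $\mathcal F^\dagger\subset\mathbf D\mathcal G$ gives a map $\mathcal N^\dagger\to\mathcal N^\vee$. We saw in the last proof that it is an isomorphism over the general point of $Y$.

Comparing $\varrho_1(\mathcal G)=\varrho_1-\varrho_1^\dagger$ with (4.2), we get $\varrho_1+\varrho_1^\dagger=(2+\kappa)\lambda$. Using (4.2) again, $\varrho_1(\mathcal G)+\varrho_1(\mathcal G^\dagger)=0$. So the determinant of $\mathcal G_p^\dagger\to(\mathbf D\mathcal G)_p$ is a nonzero section of a numerically trivial line bundle, and it vanishes nowhere. Hence $\mathcal N^\dagger\simeq\mathcal N^\vee$. ∎

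*Proof of Theorem 4.1.* We compare components in $H^4(Y)$. The sequence
$$0\to\mathcal F\to\mathcal G\to\mathbf D\mathcal F^\dagger\to0$$
is exact on the sections of each member, since $4+2s=2n$. The class $e_2$ is unchanged by $\mathbf D$. Hence $e_2(\mathcal G)=e_2(\mathcal F)+e_2(\mathcal F^\dagger)$. By (4.2) this reads
$$y_2+y_2^\dagger=0 .$$

Lemma 4.6 gives $\varepsilon_2(\mathcal G)+\varepsilon_2(\mathcal G^\dagger)=0$. By (4.2) this now reads $\kappa c=0$.

The same lemma gives $\varrho_2(\mathcal G)+\varrho_2(\mathcal G^\dagger)=2(\varrho_2+\varrho_2^\dagger)$. By (4.2) this reads $(\chi-a)c=0$.

Since $c>0$, we get $\kappa=0$ and $\chi=a$. Proposition 3.1 then gives $a=2$. ∎

## §5. Failure Of Surjectivity Of $\gamma_K$

We now prove that (3) implies (1). Mukai recovers a K3 surface containing $C$ as a moduli space of deformations of the bundles $\mathcal E_p$ on $X$ ([M1], [M2]). We carry out his construction to first order only, which can be done even when $X$ is singular.

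**Lemma 5.1.** *Let $p'\in C$ be general. Then $\operatorname{Hom}_X(\mathcal E_p,\mathcal E_{p'})$ is zero for every $p\ne p'$, and consists of scalars for $p=p'$. The Kodaira–Spencer class of the family $\{\mathcal E_p\}$ is nonzero at $p'$.*

*Proof.* By (1.4), $\iota^*\mathcal E_p$ has a subbundle $\mathcal A_p\otimes\mathcal L^{-1}$ of degree $m$, with quotient of degree $-m$. Since $\Gamma$ generates the Jacobian, $p\mapsto\mathcal A_p$ is the Abel–Jacobi map followed by a homomorphism with finite kernel. This map is unramified, so the destabilizing subbundle moves to first order. That proves the last assertion. It also shows that $\mathcal A_p\not\simeq\mathcal A_{p'}$ for $p\ne p'$.

A map $\varphi:\mathcal E_p\to\mathcal E_{p'}$ preserves these subbundles over $\Gamma$. After subtracting a scalar if $p=p'$, it induces zero on the quotients. Suppose that it is still nonzero.

Its determinant is constant, hence zero. It does not vanish identically on $\bar\Gamma$, because $\bar\Gamma^2=4sm^2$, while line subbundles of $\iota^*\mathcal Hom(\mathcal E_p,\mathcal E_{p'})$ have degree at most $2m$. The image of $\iota^*\varphi$ lies in $\mathcal A_{p'}\otimes\mathcal L^{-1}$ and has degree at least $-m$. So the ideal of entries of $\varphi$ cuts a divisor of degree at most $2m$ on $\Gamma$.

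Blow up, successively, the points of $\bar\Gamma$ and of its strict transforms at which this ideal is not principal. Let $\nu_i$ be the multiplicities of the curve at the centres. Then $\sum\nu_i\le2m$.

Near the final strict transform, the image of $\varphi$ defines a morphism to $\mathbf P(\mathcal E_{p'})$. On $\Gamma$ this morphism is $A\mapsto A_{p'}\subset(E_A)_{p'}$. It is an embedding, because $\iota$ is unramified and identifies only finitely many pairs, and $p'$ is general. So the strict transform is smooth, and
$$4sm^2-4sm=2p_a(\bar\Gamma)-2g(\Gamma)=\sum\nu_i(\nu_i-1)\le4m^2 .$$
This is a contradiction. ∎

Let $\psi:C\times X\to C$ be the projection.

**Lemma 5.2.** *We have $R\psi_*\mathcal Hom(V,\mathcal E)=\mathcal O_C$, generated by the evaluation map.*

*Proof.* A nonzero map $\mathcal E_p\to V$ would give a nonzero map $\mathcal E_p\to\mathcal E_{p'}$ for general $p'$. So there is none, and $R^2\psi_*=0$ by Serre duality.

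Fix a general $p'$. We have $\chi(\mathcal E_{p'},\mathcal E_p)=4\chi-4a=0$, and each $\mathcal E_p$ is self-dual. By Lemma 5.1 and Serre duality, $R\psi_*\mathcal Hom(\mathcal E_{p'},\mathcal E)$ is therefore exact away from $p'$. Near $p'$ it has the form $\mathcal O\to\mathcal O^2\to\mathcal O$. The first map vanishes simply at $p'$, since its derivative is the Kodaira–Spencer class. Hence
$$H^1(C\times X,\mathcal Hom(\mathcal E_{p'},\mathcal E))\simeq\mathbf C .$$

This space contains the class of the extension $0\to\mathcal E\to\mathcal E(p')\to\mathcal E_{p'}\to0$. The image of that class in $\operatorname{Hom}(\mathcal E_{p'},R^1\pi_*\mathcal E)$ is the dual of evaluation, which is nonzero. The Leray sequence of $\pi$ now gives $\operatorname{Ext}^1(\mathcal E_{p'},V)=0$. So $R^1\psi_*\mathcal Hom(V,\mathcal E)$ is a torsion sheaf.

Since $\chi(V,\mathcal E_p)=2n\chi+2b-na=1$, the sheaf $\psi_*\mathcal Hom(V,\mathcal E)$ is a line bundle. Evaluation trivializes it. Finally,
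$$\chi(C\times X,\mathcal Hom(V,\mathcal E))=\chi(V,V)-\chi(V,V^*)=-t/2=\chi(\mathcal O_C),$$
so the torsion sheaf is zero. ∎

**Theorem 5.3.** *The Wahl map $\gamma_K$ is not onto.*

*Proof.* Apply $\operatorname{Hom}(-,\mathcal E_p)$ to $0\to M_{\mathcal E,p}\to V\to\mathcal E_p\to0$. Lemma 5.2 shows that every $\mathcal E_p$ is simple, and that
$$\mathcal S:=\psi_*\mathcal Hom(M_{\mathcal E},\mathcal E)\simeq R^1\psi_*\mathcal End\,\mathcal E .$$
This is a bundle of rank two on $C$. Serre duality on $X$ gives it a nondegenerate alternating form, so $\det\mathcal S\simeq\mathcal O_C$.

Differentiating the quotient $V\to\mathcal E$ along $C$ gives a map $T_C\to\mathcal S$. Choose $E\in X$ outside $\bar\Gamma$. Evaluation at $E$ maps $\mathcal S$ to $\mathcal Hom(M_E,E)$, which is the pull-back to $C$ of the tangent bundle of a Grassmannian.

By Lemma 1.1(2), the Plücker image of $C$ in this Grassmannian is a canonical curve in a linear subspace $\mathbf P^{g-1}$. Project linearly onto that subspace. We obtain a factorization
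$$T_C\longrightarrow\mathcal S\longrightarrow T_{\mathbf P^{g-1}}|_C$$
of the differential of the canonical embedding. So there is an exact sequence
$$0\to T_C\to\mathcal S\to K\to0,$$
and its class $u$ lies in the kernel of
$$H^1(T_C\otimes K^{-1})\longrightarrow H^1(T_{\mathbf P^{g-1}}|_C\otimes K^{-1}).$$
By Serre duality, this kernel is the annihilator of the image of $\gamma_K$ ([BM]).

If $u=0$, there is a nonzero map $K\to\mathcal S$. Evaluating it at a general $E$ gives a nonzero map $M_E\to E\otimes K^{-1}=E^*$. This contradicts Lemma 1.1(4). ∎

## §6. Curves On K3 Surfaces

*End of the proof of Theorem A.* The equivalence of (1) and (4), for Petri general curves of genus at least 12, is proved in [ABS2]. It remains to show that (1) implies (3).

Let $u\ne0$ annihilate the image of $\gamma_K$. Since $g\ge 11$ and $\operatorname{Cliff}C\ge3$, the class $u$ is that of the normal bundle sequence of $C$ in a surface $S\subset\mathbf P^g$ having $C$ as a hyperplane section ([W2, Theorem 7.1], [ABS2, Theorem 1.3]). Such a surface is normal and Gorenstein, with $\omega_S\simeq\mathcal O_S$ and $H^1(\mathcal O_S)=0$.

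For $A\in\Gamma$, define the Lazarsfeld–Mukai bundle $\hat E$ by
$$0\to\hat E^*\to H^0(A)\otimes\mathcal O_S\to A\to0 .$$
Its restriction to $C$ is the extension of $K-A$ by $A$ with class $u\cdot R_A$, where $R_A$ is the ramification divisor. This class is nonzero for general $A$ ([V]; see also [P, §2]). For such an $A$ we have $\hat E|_C=E_A$, which is stable, so $\hat E$ is simple.

By Serre duality and Riemann–Roch, the deformations of $\hat E$ with fixed determinant are unobstructed, of dimension $4c_2-c_1^2-6=2$. We have $H^1(\hat E)=H^2(\hat E)=0$ and $H^0(\hat E)\simeq H^0(E_A)$. So restriction to $C$ maps the deformation space to $BN$.

Suppose that a first order deformation of $\hat E$ is trivial on $C$. It comes from a deformation of the map from $S$ to the Grassmannian, which we may take to be constant on $C$. This is a section of $M_{\hat E}^*\otimes\hat E(-C)$. By Lemma 1.1(4) it vanishes to all orders along $C$, so it is zero. Restriction is therefore an immersion at $\hat E$, and $\dim BN\ge2$. ∎

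**Proposition 6.1.** *Condition $(*)$ is open among Petri general curves. It holds if $C$ generates the Picard group of a K3 surface $S$.*

*Proof.* In a family of Petri general curves, consider the pairs $F\subset E$ with $E\in BN$ and $F$ as in $(*)$. They form a scheme which is projective over the base. The first part of the proof of Lemma 4.2 uses only $(*)$. It shows that $(*)$ fails exactly when, for one such $F$, the set $\{E'\in BN\mid\operatorname{Hom}(F,E')\ne0\}$ has positive dimension. This is a closed condition.

Now let $C$ generate $\operatorname{Pic}S$. By [F, Theorem 1.2], every $E\in BN$ is the restriction of a slope stable bundle $\hat E$ with Mukai vector $(2,C,s)$. Riemann–Roch and Lemma 1.1 give $H^0(\hat E)=H^0(E)$.

Let $F\subset E$ be as in $(*)$. We may assume that $F$ is generated by a space $H$ of dimension $2j$. Then $H^0(F^*)=0$, by Lemma 1.1(1). Let $P$ be the kernel of $H\otimes\mathcal O_S\to F$. It has rank $2j$, first Chern class $-jC$, and no sections.

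The bundle $P$ is slope semistable. Indeed, a saturated subsheaf with $c_1\ge0$ would be trivial, and would give a section. The only other way to destabilize $P$ is a nonzero map $P\to\mathcal O_S(-C)$. But $\operatorname{Hom}(P,\mathcal O_S(-C))\subset H^0(F^*)=0$.

Each embedding $F\subset\hat E|_C$ lifts to $H\otimes\mathcal O_S\to\hat E$, and so gives a nonzero map $P\to\hat E(-C)$. A slope semistable bundle maps nontrivially to only finitely many slope stable bundles of the same slope. This proves $(*)$. ∎

*Proof of Theorem B.* By Proposition 6.1, all curves near $C_0$ are Petri general and satisfy $(*)$. Theorem A applies to $C_0$, so only finitely many pairs $A\ne B$ on $C_0$ lie in a common member of $BN$.

In a family of curves, the scheme of such pairs is proper over the base, because $I\to BN$ is unramified. So it is finite for all curves near $C_0$ as well. For these curves the injectivity clause in Theorem A(2) is automatic, and Theorem A gives the stated equivalences.

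The last assertion follows, because Petri general K3 sections are primitive and the moduli space of primitively polarized K3 surfaces is irreducible. ∎
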